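# Optimal Rate Region for Hierarchical Secure Aggregation with User Selection, Unknown Association and Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secure aggregation lets a server compute the sum of private inputs and learn nothing else about them. Its hierarchical version (HSA) places relays, which must also be kept ignorant, between the users and the server. The known optimal HSA schemes design their keys for a given set of participants and a given user-relay association. In federated learning, both are usually decided after the keys have been distributed. We study HSA in which any $N$ or more out of $K$ users may participate, the participants may attach in any way to $U$ relays that serve at most $V$ users each, and any $T$ users may collude with the server or with a relay. We determine the optimal communication and key rate region for all parameters. With $n=\min\{K-1,\,T+\max\{V,U-1\}\}$, both communication rates equal $1$, and the optimal individual and source key rates are

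$$1+\sum_{j=N}^{n}\frac{1}{\max\{1,j-T\}}\qquad\text{and}\qquad \min\{N-1,n\}+\sum_{j=N}^{n}\frac{j}{\max\{1,j-T\}}.$$

The case $V=1$ settles secure summation with user selection and collusion. With colluders, that problem had been solved only for two selected users or a single colluder. The scheme compresses a family of symmetric-matrix keys of different dimensions, so that they can still be made to cancel within any $N$ users. The converse holds for nonlinear schemes and messages of any length.

## I. Introduction

In federated learning (FL), a server trains a model by repeatedly summing updates computed by its users [1]. The updates reveal information about local data, so secure aggregation protocols hide them behind random masks that cancel in the sum [2]. When security must hold against unbounded adversaries, the masks come from correlated keys distributed in advance. The size of these keys is then a basic cost, alongside communication.

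### A. Federated Learning with User Selection

A large FL system does not aggregate over its whole population. In each round the server samples a cohort from the users that are available. In a client-edge-cloud system, each selected user then connects to whichever edge server is within reach. A key distributed beforehand must therefore work with partners, and in a network, that are not yet known.

One solution is to give every pair of users an independent key. The storage per user then grows linearly with the population. We ask how much is really needed.

### B. Information-Theoretic Secure Aggregation

For a star network with $K$ known participants, the optimal key size is one symbol per user and $K-1$ symbols in total, per input symbol [3]. Zhang, Wan, Sun, Wang, Ji and Caire [4] asked how the network topology changes these costs. For $U$ relays with fixed clusters of $V$ users and $T<(U-1)V$ colluders, they showed that one symbol per user still suffices, and that the optimal total is

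$$\max\{V+T,\ \min\{UV-1,\ U+T-1\}\}.\tag{1}$$

User selection has been studied in the star network by Zhao and Sun. If any subset may be selected and nobody colludes, the optimal individual key rate is $1+\frac12+\cdots+\frac1{K-1}$ [5]. If $U$ users are selected and $T$ users collude, they found the optimal rates for $U=2$ and for $T=1$ [6]. To our knowledge, the general case has remained open.

The difficulty is a conflict between two requirements. The keys of every possible cohort must be dependent, or the masks cannot cancel. At the same time, the masks must stay random given the keys of any $T$ users, who may lie inside or outside the cohort.

### C. Summary of Contributions

We formulate HSA with user selection and unknown association, and find its optimal rate region for all $(K,N,U,V,T)$.

- We construct *compressed symmetric keys*. Users first receive projections of several random symmetric matrices of graded sizes. The leading coordinates of these projections, up to $N-1$ per matrix, are then compressed into a single vector of the length of one input. A bilinear identity lets every admissible cohort build zero-sum masks from the compressed keys.
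- We prove a matching converse. Security forces a lower bound on the dual total correlation of the keys of many sets of users, and these bounds telescope to the exact rates.
- We show that in the network of [4], knowing the association in advance does not reduce the individual key rate that user selection requires.

### D. Related Work

The closest results are [4], [5] and [6]. Their optimal secure aggregation rates are special cases of our formula. HSA has also been studied with cyclic association [7], colluding relays [8], heterogeneous security [9] and groupwise keys [10], in each case for a network known to the key designer. Two-round protocols handle users who drop out during the aggregation [11], [12]. Here the cohort is announced before the upload and there is one round. Sun [13] recently solved interactive secure summation among a fixed set of parties, which have private links and no predistributed keys.

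We use several existing ideas. Symmetric-matrix keys are due to Blom [14]; see also [15]. Pairwise cancelling masks are used in [2], and sum-and-forward relaying in [4]. Layers with harmonic sizes and generic precoding appear in [5]. Dual total correlation and the averaging of entropies over subsets are due to Han [16]. Its monotonicity under local processing and public discussion is due to Cerf, Massar and Schneider [17]. What is new here is the compression of the keys, the masks that survive it, their security proof, and the exact converse under collusion.

*Paper Organization.* Section II gives the model and Section III the results. Section IV contains two examples. The scheme is in Section V and the converse in Section VI. The Appendix treats a known association.

*Notation.* Let $[m:n]=\{m,\dots,n\}$, $[n]=[1:n]$ and $x^+=\max\{x,0\}$. Write $A_{\mathcal I}=(A_i)_{i\in\mathcal I}$ and $A^\Sigma_{\mathcal I}=\sum_{i\in\mathcal I}A_i$. Empty sums are zero. Vectors are columns, $\mathbf e_i$ is the $i$th unit vector, and $\mathbf S[i,j]$ is an entry of $\mathbf S$. Entropies are in $q$-ary units.

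## II. Problem Formulation

There are $K$ users, $U\ge2$ relays and one server. Each relay serves at most $V\ge1$ users. We assume $2\le N\le\min\{K,UV\}$ and $0\le T\le K-2$.

User $k$ has an input $W_k$, uniform on $\mathbb F_q^L$, and an individual key $Z_k$ of $L_Z$ symbols. A trusted dealer computes all individual keys from a source key $Z_\Sigma$ of $L_{Z_\Sigma}$ symbols. The variables $W_1,\dots,W_K,Z_\Sigma$ are mutually independent.

After the keys are distributed, a *configuration* is announced. It consists of disjoint, possibly empty clusters $\mathcal M_1,\dots,\mathcal M_U\subseteq[K]$ with $|\mathcal M_u|\le V$. Their union $\mathcal A$, the *cohort*, satisfies $|\mathcal A|\ge N$. The encoders and the decoder may depend on the configuration, but the keys may not. The keys are used for one aggregation.

User $k\in\mathcal M_u$ sends Relay $u$ a message $X_k$ of at most $L_X$ symbols, which is a function of $(W_k,Z_k)$. Relay $u$ sends the server a message $Y_u$ of at most $L_Y$ symbols, which is a function of $X_{\mathcal M_u}$.

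For a colluding set $\mathcal T\subseteq[K]$, write

$$C_{\mathcal T}=(W_{\mathcal T},Z_{\mathcal T}),\qquad \mathcal B=\mathcal A\setminus\mathcal T,\qquad \mathcal B_u=\mathcal M_u\setminus\mathcal T .$$

The following constraints must hold for every configuration and every $\mathcal T$ with $|\mathcal T|\le T$. *Recovery* and *server security* require

$$H(W^\Sigma_{\mathcal A}\mid Y_{[U]})=0,\tag{2}$$

$$I(Y_{[U]};W_{[K]}\mid W^\Sigma_{\mathcal A},C_{\mathcal T})=0.\tag{3}$$

*Relay security* requires, for each $u\in[U]$,

$$I(X_{\mathcal M_u};W_{[K]}\mid C_{\mathcal T})=0\quad\text{if }\mathcal B_u\ne\mathcal B,\tag{4}$$

$$I(X_{\mathcal M_u};W_{[K]}\mid W^\Sigma_{\mathcal A},C_{\mathcal T})=0\quad\text{if }\mathcal B_u=\mathcal B.\tag{5}$$

The rates are $(R_X,R_Y,R_Z,R_{Z_\Sigma})=(L_X,L_Y,L_Z,L_{Z_\Sigma})/L$. The optimal region $\mathcal R^*$ is the closure of the set of rate tuples of schemes satisfying (2)–(5).

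**Remark 1 (Relay security).** If $\mathcal B_u=\mathcal B$, then Relay $u$ and the colluders know every first-hop message, so they can compute the sum. This is the cause of infeasibility in [4]. Constraint (5) permits this unavoidable leakage and no more. When $N>V+T$, the case never arises, and relay security is exactly that of [4].

**Remark 2 (Star networks).** The case $V=1$ has the same rate region as the star network. Indeed, our scheme then simply forwards $X_k$. Conversely, any star scheme with forwarding relays satisfies (4) and (5). This is because $X_k$ depends on the inputs only through $W_k$, and (3) hides $W_k$ unless $k$ is the only honest participant.

## III. Main Result

Define

$$n=\min\{K-1,\ T+\max\{V,U-1\}\}.\tag{6}$$

**Theorem 1.** *The optimal rate region is*

$$\mathcal R^*=\{R_X\ge1,\ R_Y\ge1,\ R_Z\ge R_Z^*,\ R_{Z_\Sigma}\ge R_{Z_\Sigma}^*\},$$

*where*

$$R_Z^*=1+\sum_{j=N}^{n}\frac1{\max\{1,j-T\}},\qquad R^*_{Z_\Sigma}=\min\{N-1,n\}+\sum_{j=N}^{n}\frac j{\max\{1,j-T\}}.\tag{7}$$

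Sections V and VI prove achievability and the converse. The theorem has the following consequences.

1) *When selection is free.* If $N\ge n+1$, the key rates are $(1,n)$. For $K=N=UV$ and $T<(U-1)V$, the number $n$ equals (1). The rates of [4] are thus achievable without knowing the association. If $N\le n$, then $R_Z^*>1$.

2) *Selecting $U$ users in a star.* Take $V=1$, $N=U$ and $K\ge U+T$. Then

$$R_Z^*=1+\sum_{j=U}^{U+T-1}\frac1{\max\{1,j-T\}},\qquad R_{Z_\Sigma}^*=U-1+\sum_{j=U}^{U+T-1}\frac j{\max\{1,j-T\}}.$$

For $U=2$ this is $\big(T+1,\binom{T+2}2\big)$, and for $T=1$ it is $\big(\frac U{U-1},\,U-1+\frac U{U-1}\big)$. These are the two cases of [6]. For every $T\le U-1$ it becomes

$$R_Z^*=1+\sum_{i=U-T}^{U-1}\frac1i,\qquad R_{Z_\Sigma}^*=TR_Z^*+U-1.$$

If $U\to\infty$ and $T/U\to\beta<1$, then $R_Z^*\to1+\ln\frac1{1-\beta}$. A constant key rate therefore tolerates a number of colluders proportional to the cohort, however large the population is.

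3) *Selecting any subset in a star.* For $V=1$, $U=K$ and $N=2$,

$$R_Z^*=T+\sum_{i=1}^{K-T-1}\frac1i .$$

At $T=0$ this is the harmonic number of [5]. At $T=K-2$ it is $K-1$, the cost of independent pairwise keys.

4) *Impact of the hierarchy.* The topology enters only through $n$. Under user selection, relays reduce the individual keys as well as the source key. For example, let $100$ out of $K\ge150$ users be selected, with $T=50$. The star needs key rates of about $(1.70,\,183.9)$. Ten relays with ten users each need $(1,\,60)$.

The extra individual key is caused by selection, and it remains when the association is known.

**Theorem 2.** *Let $K=UV$, and partition the users into $U$ fixed groups of size $V$. Require (2)–(5) only for configurations in which $\mathcal M_u$ is a subset of the $u$th group for every $u$. Then the minimum individual key rate is still $R_Z^*$. If $T<\min\{U,V\}$, the whole rate region is still $\mathcal R^*$.*

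The proof is in the Appendix. All proofs use the notation

$$p=\min\{N-1,n\},\qquad w=n-T\ge1,\qquad 
\delta_j=\begin{cases}0,&1\le j<p,\\ 1,&j=p,\\ 1/\max\{1,j-T\},&p<j\le n.\end{cases}\tag{8}$$

In these terms, $R_Z^*=\sum_{j=1}^n\delta_j$ and $R^*_{Z_\Sigma}=\sum_{j=1}^nj\delta_j$.

## IV. Motivating Examples

**Example 1.** Let $(U,V,T)=(2,3,1)$ and $K\ge N=5$, so that $n=4$. Work over a large field $\mathbb F$. Let $Z_\Sigma$ be uniform on $\mathbb F^4$, and let $Z_k=\mathbf h_k^{\mathsf T}Z_\Sigma$, where any four of the vectors $\mathbf h_k$ are linearly independent.

Every cohort has a relation $\sum_{k\in\mathcal A}a_k\mathbf h_k=\mathbf 0$ with all $a_k\neq0$. User $k$ sends $W_k+a_kZ_k$, and the relays add what they receive. A cluster and a colluder involve at most four keys, which are independent. This protects the inputs from a relay and the two cluster sums from the server. The key rates are $(1,4)$.

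For $N=4$ this design fails, because four independent keys cannot cancel. Lowering the dimension to three would violate relay security. Theorem 1 shows that the optimal key rates rise to $(4/3,\,13/3)$. ◊

**Example 2.** Let three users of a star be selected, and let two users collude. Thus $(U,V,N,T)=(3,1,3,2)$. With $K\ge5$, we have $n=4$ and $p=2$.

Take $L=2$. Let $\mathbf S_1$ be a uniform symmetric $4\times4$ matrix. Let $\mathbf S_2$ be an independent uniform symmetric $3\times3$ matrix, padded with zeros to size $4\times4$. Blom's scheme would give user $k$ the seven symbols in $\mathbf S_1\mathbf h_k$ and $\mathbf S_2\mathbf h_k$. We give it only five:

$$Z_k=\Big(\mathbf P_1(\mathbf S_1\mathbf h_k)'+\mathbf P_2(\mathbf S_2\mathbf h_k)',\ \ (\mathbf S_1\mathbf h_k)_3,\ \ (\mathbf S_1\mathbf h_k)_4,\ \ (\mathbf S_2\mathbf h_k)_3\Big).$$

Here a prime keeps the first two coordinates, and $\mathbf P_1,\mathbf P_2$ are public $2\times2$ matrices. The leading $2\times2$ blocks of $\mathbf S_1$ and $\mathbf S_2$ enter only through one $2\times2$ combination. The source key therefore has $4+7+3=14$ symbols, and the key rates are $(5/2,\,7)$.

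Two users can in general no longer compute their common Blom keys $\mathbf h_j^{\mathsf T}\mathbf S_l\mathbf h_k$. However, the three vectors $\mathbf h_k'\in\mathbb F^2$ of any cohort are dependent. Section V uses this dependence to find cancelling combinations of the Blom keys that the users can still compute. ◊

## V. General Scheme

We work over a sufficiently large extension $\mathbb F$ of $\mathbb F_q$. Grouping input symbols into elements of $\mathbb F$ preserves sums and rates. In this section $L$ counts symbols of $\mathbb F$ and is a multiple of $\operatorname{lcm}(1,\dots,w)$. For $\mathbf x\in\mathbb F^n$, let $\mathbf x'\in\mathbb F^p$ consist of its first $p$ coordinates.

### A. Communication and Key Generation Scheme

Put $\lambda_j=L$ for $j\le p$, and $\lambda_j=L\delta_j$ for $p<j\le n$. These are nonincreasing integers, and

$$\lambda_j\ge \frac L{\max\{1,j-T\}},\qquad j\in[n].\tag{9}$$

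For $l\in[L]$, let $n_l=\max\{j\in[n]:\lambda_j\ge l\}$. Then $n_l\ge j$ if and only if $l\le\lambda_j$. In particular, $n_l\ge\max\{p,T+1\}$.

Let $\mathbf S_1,\dots,\mathbf S_L$ be independent, where $\mathbf S_l$ is uniform over the symmetric $n\times n$ matrices that vanish outside their leading $n_l\times n_l$ block. Public vectors $\mathbf h_k\in\mathbb F^n$ and public matrices $\mathbf P_l\in\mathbb F^{L\times p}$ will be chosen in Section V-C. The individual keys are

$$Z_k=\Big(\sum_{l=1}^L\mathbf P_l(\mathbf S_l\mathbf h_k)',\ \ \big((\mathbf S_l\mathbf h_k)_j\big)_{p<j\le n,\ l\le\lambda_j}\Big).\tag{10}$$

Let $\mathbf S_l^{\circ}$ be the leading $p\times p$ block of $\mathbf S_l$. Every individual key is a function of

$$Z_\Sigma=\Big(\sum_{l=1}^L\mathbf P_l\mathbf S_l^{\circ},\ \ \big(\mathbf S_l[i,j]\big)_{p<j\le n,\ i\le j,\ l\le\lambda_j}\Big).$$

Hence $L_Z=L+\sum_{j>p}\lambda_j=LR_Z^*$ and $L_{Z_\Sigma}=pL+\sum_{j>p}j\lambda_j=LR^*_{Z_\Sigma}$.

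For each $\mathcal A\subseteq[K]$ with $|\mathcal A|\ge N$, we will choose public scalars $a_k\in\mathbb F$ and vectors $\mathbf b_{k,l}\in\mathbb F^L$, for $k\in\mathcal A$ and $l\in[L]$. They depend on $\mathcal A$ and satisfy

$$\sum_{k\in\mathcal A}a_k\mathbf h_k'=\mathbf 0,\qquad \sum_{k\in\mathcal A}\mathbf b_{k,l}(\mathbf h'_k)^{\mathsf T}=\mathbf P_l\quad\text{for all } l\in[L].\tag{11}$$

Define the masks $Q_k\in\mathbb F^L$ by

$$\hat{\mathbf h}=\sum_{k\in\mathcal A}a_k\mathbf h_k,\qquad \hat{\mathbf P}_l=\sum_{k\in\mathcal A}\mathbf b_{k,l}\mathbf h_k^{\mathsf T},\qquad Q_k=\sum_{l=1}^L\big(a_k\hat{\mathbf P}_l-\mathbf b_{k,l}\hat{\mathbf h}^{\mathsf T}\big)\mathbf S_l\mathbf h_k.\tag{12}$$

**Computability of the masks.** By (11), the first $p$ columns of $a_k\hat{\mathbf P}_l-\mathbf b_{k,l}\hat{\mathbf h}^{\mathsf T}$ form the matrix $a_k\mathbf P_l$. So $Q_k$ equals $a_k$ times the first component of (10), plus a linear function of the second. User $k$ can therefore compute it.

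**Input sum recovery.** Since each $\mathbf S_l$ is symmetric,

$$\sum_{k\in\mathcal A}\mathbf b_{k,l}\hat{\mathbf h}^{\mathsf T}\mathbf S_l\mathbf h_k=\sum_{k\in\mathcal A}\mathbf b_{k,l}\mathbf h_k^{\mathsf T}\mathbf S_l\hat{\mathbf h}=\hat{\mathbf P}_l\mathbf S_l\hat{\mathbf h}=\sum_{k\in\mathcal A}a_k\hat{\mathbf P}_l\mathbf S_l\mathbf h_k.$$

Hence $Q^\Sigma_{\mathcal A}=\mathbf 0$. The messages are

$$X_k=W_k+Q_k,\qquad Y_u=X^\Sigma_{\mathcal M_u}.$$

They give $\sum_uY_u=W^\Sigma_{\mathcal A}$ with $R_X=R_Y=1$.

### B. Sufficient Condition for Security

**Definition 1.** A *test* is a tuple $\theta=(\mathcal A,\mathcal T,\mathcal G_1,\dots,\mathcal G_s)$ of subsets of $[K]$ such that:

- $|\mathcal A|\ge N$, $\ t=|\mathcal T|\le T$ and $1\le s\le n-t$;
- $\mathcal G_1,\dots,\mathcal G_s$ are disjoint nonempty subsets of $\mathcal A\setminus\mathcal T$ whose union is not all of $\mathcal A\setminus\mathcal T$.

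To a test we associate two linear maps on the space of possible values of $\mathbf S=(\mathbf S_l)_{l\in[L]}$:

$$\Phi^0_\theta(\mathbf S)=(\mathbf S_l\mathbf h_k)_{l\in[L],\,k\in\mathcal T},\qquad \Phi^1_\theta(\mathbf S)=(Q^\Sigma_{\mathcal G_i})_{i\in[s]}.$$

Let $\Phi_\theta=(\Phi_\theta^0,\Phi_\theta^1)$ and

$$\rho_t=\sum_{l=1}^L\left[\binom{n_l+1}2-\binom{n_l-t+1}2\right].$$

**Lemma 1.** *Suppose that (11) holds and that $\operatorname{rank}\Phi_\theta\ge\rho_t+sL$ for every test $\theta$. Then the scheme satisfies (3)–(5).*

*Proof.* Fix a test. The vectors $\mathbf h_k$, $k\in\mathcal T$, truncated to $n_l$ coordinates, lie in some $t$-dimensional subspace of $\mathbb F^{n_l}$. The symmetric matrices that annihilate this subspace correspond to symmetric bilinear forms on the quotient. They form a space of dimension $\binom{n_l-t+1}2$. Hence $\operatorname{rank}\Phi^0_\theta\le\rho_t$, and so $\Phi_\theta^1$ maps $\ker\Phi_\theta^0$ onto $\mathbb F^{sL}$.

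Given $\Phi_\theta^0(\mathbf S)$, the variable $\mathbf S$ is uniform on a coset of this kernel. Also, $Z_{\mathcal T}$ is a function of $\Phi_\theta^0(\mathbf S)$. Therefore

$$(Q^\Sigma_{\mathcal G_i})_{i\in[s]}\ \text{ is uniform and independent of }(W_{[K]},Z_{\mathcal T}).\tag{13}$$

Now fix a configuration, a colluding set $\mathcal T$ of size $t\le T$, and a relay or the server. Subtract from each message received by this node the contribution of the colluders, which is a function of $C_{\mathcal T}$. The remaining observations are

$$O_i=W^\Sigma_{\mathcal G_i}+Q^\Sigma_{\mathcal G_i},\qquad i\in[m],$$

where the $\mathcal G_i$ are disjoint nonempty subsets of $\mathcal B$. For Relay $u$ they are the singletons of $\mathcal B_u$. For the server they are the nonempty sets $\mathcal B_u$. There is nothing to prove if $m=0$.

If the $\mathcal G_i$ do not cover $\mathcal B$, the node is a relay. Then $m\le V$ and $m+t\le K-1$, so $m\le n-t$. By (13), $O_{[m]}$ is independent of $(W_{[K]},Z_{\mathcal T})$. This proves (4).

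If the $\mathcal G_i$ cover $\mathcal B$, then $m-1\le\max\{V,U-1\}$ and $m-1+t\le K-1$, so $m-1\le n-t$. By (13), $O_{[m-1]}$ is independent of $(W_{[K]},Z_{\mathcal T})$. The last observation is

$$O_m=W^\Sigma_{\mathcal A}-X^\Sigma_{\mathcal A\cap\mathcal T}-\sum_{i<m}O_i,$$

which is a function of $(W^\Sigma_{\mathcal A},C_{\mathcal T},O_{[m-1]})$. This proves (3) and (5). ∎

### C. Construction of the Coefficients

The coefficients cannot be chosen independently, because (11) ties all cohorts to the same matrices $\mathbf P_l$. We first verify each test at a degenerate point, and then deform that point to a generic one while preserving (11).

**Lemma 2.** *If $\mathbb F$ is large enough, there exist $(\mathbf h_k)$, $(\mathbf P_l)$ and, for each $\mathcal A$ with $|\mathcal A|\ge N$, a solution of (11), such that $\operatorname{rank}\Phi_\theta\ge\rho_t+sL$ for every test $\theta$.*

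*Proof.* Formula (12) defines $\Phi_\theta$ for arbitrary values of $\mathbf h_k$, $a_k$ and $\mathbf b_{k,l}$. The entries of its matrix are polynomials in these values. The number of tests and the degrees of all polynomials below are bounded independently of $\mathbb F$. We repeatedly use the fact that a nonzero polynomial of degree less than $|\mathbb F|$ takes a nonzero value. In Steps 1–3 the test $\theta$ is fixed.

*Step 1: a point with the required rank.* Choose $k_i\in\mathcal G_i$ for $i\in[s]$. Choose $k_0\in\mathcal A\setminus\mathcal T$ outside all the $\mathcal G_i$. Take $sL$ vectors $\mathbf c_{j,l}\in\mathbb F^L$, indexed by $j\in[s]$ and $l\in[L]$, any $L$ of which are linearly independent. The columns of a Vandermonde matrix will do.

Let the vectors $\mathbf h_k$ of the colluders be $\mathbf e_1,\dots,\mathbf e_t$. For $i\in[s]$, set

$$\mathbf h_{k_i}=\mathbf e_{t+i},\qquad a_{k_i}=1,\qquad \mathbf b_{k_i,l}=\mathbf c_{i,l}.$$

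Set $\mathbf h_{k_0}=-\sum_{i=1}^s\mathbf e_{t+i}$ and $a_{k_0}=1$. Set all remaining $\mathbf h_k$, $a_k$ and $\mathbf b_{k,l}$ to zero. Then $\hat{\mathbf h}=\mathbf 0$, and (12) gives

$$Q^\Sigma_{\mathcal G_i}=Q_{k_i}=\sum_{l=1}^L\sum_{j=1}^s\mathbf c_{j,l}\,\mathbf S_l[t+j,t+i].\tag{14}$$

The map $\Phi_\theta^0$ reads the first $t$ columns of every $\mathbf S_l$, so its rank is $\rho_t$. On its kernel, the entries $\mathbf S_l[t+j,t+i]$ with $1\le j\le i\le s$ and $l\le\lambda_{t+i}$ are free variables. Call those with a given $i$ *block* $i$. By (9) and $t\le T$, block $i$ has $i\lambda_{t+i}\ge L$ entries.

In (14), $Q_{k_i}$ involves only blocks $i,\dots,s$. The entries of block $i$ appear in it with distinct vectors $\mathbf c_{j,l}$, and these span $\mathbb F^L$. By assigning the blocks in the order $s,s-1,\dots,1$, we can give $Q_{k_s},\dots,Q_{k_1}$ any values. So $\Phi_\theta$ has rank $\rho_t+sL$ at this point. Fix a minor $\Delta_\theta$ of that order which is nonzero here, and regard it as a polynomial.

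*Step 2: a nondegenerate point.* In $\Delta_\theta$, substitute

$$a_{k_0}=1,\qquad \mathbf h'_{k_0}=-\sum_{k\in\mathcal A\setminus\{k_0\}}a_k\mathbf h_k'.$$

The point of Step 1 satisfies both relations, so the result is a nonzero polynomial in the remaining variables.

Since $|\mathcal A|\ge N\ge p+1$, there is a set $\mathcal A_0\subseteq\mathcal A\setminus\{k_0\}$ of size $p$. The determinant $d_\theta=\det[\mathbf h'_k]_{k\in\mathcal A_0}$ is also a nonzero polynomial in the remaining variables. Choose a point where both polynomials are nonzero, and define each $\mathbf P_l$ by the second equation of (11). At this point (11) holds and $\Delta_\theta d_\theta\neq0$.

*Step 3: generic keys.* Keep $a_k$ and $\mathbf b_{k,l}$, for $k\in\mathcal A\setminus\mathcal A_0$, at their values from Step 2. Treat all $\mathbf h_k$ and $\mathbf P_l$ as independent variables. Wherever $d_\theta\ne0$, the equations (11) determine $a_k$ and $\mathbf b_{k,l}$ for $k\in\mathcal A_0$ uniquely. By Cramer's rule, these are rational functions with denominator $d_\theta$.

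Substituting them into $\Delta_\theta$ gives $f_\theta/d_\theta^{\,r}$, for some integer $r\ge0$ and some polynomial $f_\theta$ in the $\mathbf h_k$ and $\mathbf P_l$. The point of Step 2 shows that $f_\theta$ is not the zero polynomial. Whenever $f_\theta d_\theta\neq0$, the system (11) has a solution with $\Delta_\theta\ne0$.

*Step 4: all tests together.* Fix $(\mathbf h_k)$ and $(\mathbf P_l)$ with $\prod_\theta f_\theta d_\theta\ne0$. For each $\mathcal A$, the solutions of (11) now form a nonempty affine space. For every test with this $\mathcal A$, Step 3 shows that $\Delta_\theta$ restricts to a nonzero polynomial on that space. Choose a solution at which the product of these polynomials is nonzero. ∎

Lemmas 1 and 2 prove the achievability part of Theorem 1.

**Remark 3 (Deeper hierarchies).** The masks depend on the cohort but not on the association. The proof of Lemma 1 uses only the number of messages that a node receives. The same keys therefore secure sum-and-forward aggregation of any $N$ or more users over a tree of any depth, provided that the server has at most $U$ children and each relay at most $V$.

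## VI. Converse

Fix any scheme that satisfies (2)–(5). We first bound the message sizes, then the dependence among the keys, and finally the key sizes.

### A. Communication Rates

**Lemma 3.** *We have $L_X\ge L$ and $L_Y\ge L$. Moreover, $H(Z_k\mid Z_{\mathcal T})\ge L$ whenever $|\mathcal T|\le T$ and $k\notin\mathcal T$.*

*Proof.* Choose a configuration whose cohort contains $k$ and another user outside $\mathcal T$. Let $k\in\mathcal M_u$ and $E=(W_j,Z_j)_{j\ne k}$. The input $W_k$ is independent of $E$. By (2), it is determined by $(X_k,E)$, and also by $(Y_u,E)$. Hence $H(X_k)\ge L$ and $H(Y_u)\ge L$.

The chain $(W_k,X_k)-Z_k-E$ is Markov, so $H(W_k\mid X_k,Z_k)=H(W_k\mid X_k,Z_k,E)=0$. Since $|\mathcal B|\ge2$, whichever of (4) and (5) applies gives $H(W_k\mid X_k,C_{\mathcal T})=L$. Thus

$$L=H(W_k\mid X_k,C_{\mathcal T})\le H(Z_k\mid X_k,C_{\mathcal T})\le H(Z_k\mid Z_{\mathcal T}).\qquad∎$$

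### B. Dependence Among the Keys

For $m\ge2$, the conditional dual total correlation [16] is

$$\mathsf D(A_1;\dots;A_m\mid C)=H(A_{[m]}\mid C)-\sum_{i=1}^mH(A_i\mid A_{[m]\setminus\{i\}},C).$$

For $m=2$ it equals $I(A_1;A_2\mid C)$. It is at most $H(A_{[m]}\mid C)$, with equality if each $A_i$ is determined by the other arguments and $C$. Inside $\mathsf D$, the notation $(A_k)_{k\in\mathcal J}$ stands for $|\mathcal J|$ separate arguments. The next lemma is the monotonicity property of [17].

**Lemma 4.** *Let $F$ be a function of $(A_i,C)$. Then $\mathsf D(A_1;\dots;A_m\mid C)$ does not increase if $A_i$ is replaced by $F$, or if $C$ is replaced by $(C,F)$.*

*Proof.* By the chain rule, the quantity equals

$$H(A_{[m]\setminus\{i\}}\mid C)-\sum_{j\ne i}H(A_j\mid A_{[m]\setminus\{j\}},C).$$

Replacing $A_i$ by $F$ leaves the first term unchanged and cannot decrease the sum. Conditioning on $F$ leaves the sum unchanged and cannot increase the first term. ∎

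**Lemma 5.** *Fix a configuration and a set $\mathcal T$ with $|\mathcal T|\le T$ and $|\mathcal B|\ge2$.*

*(a) If the nonempty sets among the $\mathcal B_u$ are, after relabeling, $\mathcal B_1,\dots,\mathcal B_m$ with $m\ge2$, then $\mathsf D(Z_{\mathcal B_1};\dots;Z_{\mathcal B_m}\mid Z_{\mathcal T})\ge(m-1)L$.*

*(b) If $\emptyset\ne\mathcal B_u\ne\mathcal B$, then $\mathsf D((Z_k)_{k\in\mathcal B_u};Z_{\mathcal B\setminus\mathcal B_u}\mid Z_{\mathcal T})\ge|\mathcal B_u|L$.*

*(c) If $\mathcal B_u=\mathcal B$, then $\mathsf D((Z_k)_{k\in\mathcal B}\mid Z_{\mathcal T})\ge(|\mathcal B|-1)L$.*

*Proof.* The inputs are independent of one another and of the keys. So each left side is unchanged if every $Z_k$ is replaced by $(W_k,Z_k)$, both in the arguments and in the condition. We start from this form, in which the condition is $C_{\mathcal T}$, and apply Lemma 4 repeatedly.

(a) Each $Y_u$ is a function of $C_{\mathcal T}$ and at most one argument. Add $Y_{[U]}$ to the condition, and then replace the $i$th argument by $W^\Sigma_{\mathcal B_i}$. By (2), each new argument is determined by the others and the condition. By (2) and (3), the resulting value is

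$$H\big((W^\Sigma_{\mathcal B_i})_{i\in[m]}\mid Y_{[U]},C_{\mathcal T}\big)=H\big((W^\Sigma_{\mathcal B_i})_{i\in[m]}\mid W^\Sigma_{\mathcal A},C_{\mathcal T}\big)=(m-1)L.$$

(b) Add $X_k$, $k\in\mathcal B_u$, to the condition. The last argument and the condition now determine all first-hop messages. They therefore determine $W^\Sigma_{\mathcal A}$, and hence $W^\Sigma_{\mathcal B_u}$. Replace the last argument by $W^\Sigma_{\mathcal B_u}$, and the others by the inputs $W_k$, $k\in\mathcal B_u$. Each new argument is determined by the others. By (4), the resulting value is $H(W_{\mathcal B_u}\mid X_{\mathcal B_u},C_{\mathcal T})=|\mathcal B_u|L$.

(c) Add $X_{\mathcal B}$ to the condition, which then determines $W^\Sigma_{\mathcal B}$. Replace the arguments by the inputs $W_k$, $k\in\mathcal B$. By (5), the resulting value is $H(W_{\mathcal B}\mid X_{\mathcal B},C_{\mathcal T})=(|\mathcal B|-1)L$. ∎

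We now vary the configuration. The point is that a small set of honest users can be completed to a cohort by adding colluders.

**Lemma 6.** *Let $\mathcal J$ and $\mathcal T$ be disjoint, with $|\mathcal T|\le T$, $\ 2\le|\mathcal J|\le w+1$ and $|\mathcal J|+|\mathcal T|\ge N$. Then*

$$\mathsf D((Z_k)_{k\in\mathcal J}\mid Z_{\mathcal T})\ge(|\mathcal J|-1)L.\tag{15}$$

*Moreover, every $\mathcal T$ of size $T$ satisfies*

$$H(Z_{[K]}\mid Z_{\mathcal T})\ge wL.\tag{16}$$

*Proof.* Since $w\le\max\{V,U-1\}$, either $|\mathcal J|\le U$ or $|\mathcal J|\le V+1$. In the first case, put the users of $\mathcal J$ in distinct clusters. In the second, put all but one of them in $\mathcal M_1$ and the last in $\mathcal M_2$. Fill $(N-|\mathcal J|)^+$ free positions with users of $\mathcal T$. There is room because $N\le UV$. Now $\mathcal B=\mathcal J$, and Lemma 5(a) or 5(b) gives (15).

For (16), choose $w+1$ users outside $\mathcal T$, which is possible because $K\ge n+1$. Place them in the same way, and complete the cohort with arbitrary users. Lemma 5(a) or 5(b) gives a dual total correlation of at least $wL$, and this is at most $H(Z_{[K]}\mid Z_{\mathcal T})$. ∎

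### C. Key Rates

Let $m_0=\max\{1,p-T\}$, so that $m_0\le w$. By (8), $\delta_{T+i}$ equals $0$ for $1\le i<m_0$, equals $1$ for $i=m_0$, and equals $1/i$ for $m_0<i\le w$. Therefore

$$\sum_{j>T}\delta_j=1+\sum_{i=m_0+1}^w\frac1i,\qquad \sum_{j=1}^n(j-T)^+\delta_j=w.\tag{17}$$

**Lemma 7.** *Suppose $p=N-1$. Let $\mathcal T$ and $\mathcal P$ be disjoint sets of sizes $T$ and $w+1$. Then some $k\in\mathcal P$ satisfies $H(Z_k\mid Z_{\mathcal T})\ge L\sum_{j>T}\delta_j$.*

*Proof.* For $m\in[w+1]$, let $\alpha_m$ be the average of $H(Z_{\mathcal J}\mid Z_{\mathcal T})/m$ over the $m$-subsets $\mathcal J$ of $\mathcal P$.

Let $m\in[m_0:w]$. Then $m+1+T\ge N$, so (15) applies to every $(m+1)$-subset $\mathcal J$ of $\mathcal P$. It reads

$$\sum_{k\in\mathcal J}H(Z_{\mathcal J\setminus\{k\}}\mid Z_{\mathcal T})-mH(Z_{\mathcal J}\mid Z_{\mathcal T})\ge mL.$$

Averaging over $\mathcal J$ and dividing by $m(m+1)$ gives

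$$\alpha_m-\alpha_{m+1}\ge\frac L{m+1}.\tag{18}$$

Applied to $\mathcal J=\mathcal P$, (15) also gives $H(Z_{\mathcal P}\mid Z_{\mathcal T})\ge wL$, that is, $\alpha_{w+1}\ge wL/(w+1)$. Subadditivity gives $\alpha_1\ge\alpha_{m_0}$. Summing (18), we obtain

$$\alpha_1\ge\frac{wL}{w+1}+\sum_{m=m_0}^w\frac L{m+1}=L\Big(1+\sum_{i=m_0+1}^w\frac1i\Big).$$

Some $k\in\mathcal P$ attains at least the average $\alpha_1$, and (17) completes the proof. ∎

**Lemma 8.** *For every $\mathcal I\subseteq[K]$ of size $i\le T$, some $k\notin\mathcal I$ satisfies $H(Z_k\mid Z_{\mathcal I})\ge L\sum_{j>i}\delta_j$.*

*Proof.* If $p<N-1$, then $p=n>T$. The sum equals $1$, and Lemma 3 applies.

Suppose $p=N-1$. Extend $\mathcal I=\{\tau_1,\dots,\tau_i\}$ to a set $\mathcal T=\{\tau_1,\dots,\tau_T\}$. Choose $w+1$ users outside $\mathcal T$, and let $k$ be the one given by Lemma 7. For $j\in[T]$, we claim that

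$$I(Z_k;Z_{\tau_j}\mid Z_{\tau_1},\dots,Z_{\tau_{j-1}})\ge\delta_jL.$$

This is trivial if $j<p$. If $j\ge p$, then $\delta_j=1$ and $2+(j-1)\ge N$. The claim is then (15) for the pair $\{k,\tau_j\}$ and the colluders $\tau_1,\dots,\tau_{j-1}$. By the chain rule,

$$H(Z_k\mid Z_{\mathcal I})=H(Z_k\mid Z_{\mathcal T})+\sum_{j=i+1}^TI(Z_k;Z_{\tau_j}\mid Z_{\tau_1},\dots,Z_{\tau_{j-1}})\ge L\sum_{j>i}\delta_j.\qquad∎$$

*1) Proof of $R_Z\ge R_Z^*$.* Lemma 8 with $\mathcal I=\emptyset$ gives a user $k$ with

$$L_Z\ge H(Z_k)\ge L\sum_{j=1}^n\delta_j=LR_Z^*.$$

*2) Proof of $R_{Z_\Sigma}\ge R_{Z_\Sigma}^*$.* Choose users $k_1,\dots,k_T$ in turn, where $k_{i+1}$ is given by Lemma 8 for $\mathcal I=\{k_1,\dots,k_i\}$. Let $\mathcal T=\{k_1,\dots,k_T\}$. By (16) and (17),

$$\begin{aligned}
L_{Z_\Sigma}\ge H(Z_{[K]})&=\sum_{i=0}^{T-1}H(Z_{k_{i+1}}\mid Z_{k_1},\dots,Z_{k_i})+H(Z_{[K]}\mid Z_{\mathcal T})\\
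&\ge L\sum_{i=0}^{T-1}\sum_{j>i}\delta_j+wL\\
&=L\sum_{j=1}^n\big(\min\{j,T\}+(j-T)^+\big)\delta_j\\
&=L\sum_{j=1}^nj\delta_j=LR^*_{Z_\Sigma}.
\end{aligned}$$

Together with Lemma 3 and Section V, this proves Theorem 1. ∎

**Remark 4 (Interaction).** The key bounds place no limit on message lengths. For the star network, $p=N-1$, and they use the protocol only through Lemma 5(a). That proof works equally well if the messages of a multi-round protocol are added to the condition one at a time. So in a star, additional rounds of communication seen by the server do not reduce either key rate.

## VII. Conclusion

We found the optimal communication and key rates of hierarchical secure aggregation when the participants and their relays are chosen after key distribution. All four minimum rates are attained by one linear scheme. The topology enters through the single number $n$ in (6). If every cohort has more than $n$ users, one key symbol per input symbol suffices. Each smaller admissible cohort size $j$ adds exactly $1/\max\{1,j-T\}$ to the individual key rate.

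Three questions remain. Our coefficients are generic over a large field, and an explicit small-field construction would be useful. Theorem 2 does not determine the source key rate for a known association when $T\ge\min\{U,V\}$. Finally, we have not treated users who drop out after the cohort is announced.

## Appendix: Proof of Theorem 2

Achievability follows from Theorem 1, because fewer configurations must be served.

For the converse, Lemmas 4 and 5 are unchanged, and Lemma 3 holds by taking $\mathcal A=[K]$. Call a set of users *separated* if its members lie in distinct groups, or if all but at most one of them lie in a single group. Every pair is separated, and so is every subset of a separated set. Separated sets of size $w+1$ exist because $w+1\le\max\{V+1,U\}$.

Let $\mathcal J$ and $\mathcal T$ satisfy the hypotheses of (15), with $\mathcal J$ separated. Then $\mathcal A=\mathcal J\cup\mathcal T$ is an admissible cohort with $\mathcal B=\mathcal J$, and one of the three parts of Lemma 5 gives (15). It follows that Lemma 7 holds whenever $\mathcal P$ is separated.

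If $p<N-1$, the bound $R_Z\ge R_Z^*=1$ is Lemma 3. Otherwise, choose a separated set $\mathcal P$ of size $w+1$, and then a set $\mathcal T$ of size $T$ outside it. The proof of Lemma 8 with $\mathcal I=\emptyset$ uses only Lemma 7 for these two sets and (15) for pairs. Hence $R_Z\ge R_Z^*$.

Now let $T<\min\{U,V\}$. Every set $\mathcal T$ of size $T$ misses at least one user of each group, and it misses some group entirely. Its complement therefore contains separated sets of sizes $U$ and $V+1$, and hence one of size $w+1$. So Lemma 8 holds for every $\mathcal I$.

With $\mathcal A=[K]$, parts (a) and (b) of Lemma 5 give $H(Z_{[K]}\mid Z_{\mathcal T})\ge\max\{U-1,V\}L\ge wL$, which is (16). The proof of $R_{Z_\Sigma}\ge R^*_{Z_\Sigma}$ now applies without change. ∎
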